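\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\s{\mathfrak{s}}
\def\Ups{\Upsilon}
\numberwithin{equation}{section}

\title{Topologically slice knots with prescribed concordance genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $4$-ball genus, concordance genus and Seifert genus of a knot that is not smoothly slice satisfy $1\le g_4\le g_c\le g$. We show that every such triple is realized by a knot with trivial Alexander polynomial, and so by a topologically slice knot. We also show that every positive integer is the concordance genus of a topologically slice knot with unknotting number one. The first result uses the invariant $\Ups$, and the second uses the correction terms of infinitely many branched covers.
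\end{abstract}

\maketitle

\section{Introduction}

The \emph{concordance genus} $g_c(K)$ of a knot $K$ is the least Seifert genus that occurs in its smooth concordance class. Writing $g$ for the Seifert genus, $g_4$ for the smooth $4$-ball genus and $u$ for the unknotting number, we have
\[ g_4(K)\le g_c(K)\le g(K) \qquad\text{and}\qquad g_4(K)\le u(K). \]

Nakanishi \cite{Nakanishi} showed that $g_c-g_4$ is unbounded, and Livingston \cite{Livingston} showed that this persists for algebraically slice knots. Kearney \cite{Kearney} conjectured that every triple $1\le a\le b\le c$ occurs as $(g_4,g_c,g)$, and Wang \cite{Wang} recently proved this. These results rest on signatures, Alexander polynomials and Casson--Gordon invariants, so the knots involved are not topologically slice.

The topologically slice case was first treated by Hom \cite{Hom}. Let $D$ be the untwisted positive Whitehead double of the right-handed trefoil, and write $K_{p,q}$ for the cable of $K$ with winding number $p$. Hom proved that $D_{p,1}\#-D_{p-1,1}$, which has genus $2p-1$, satisfies $g_4=1$ and $g_c\ge p$. Further Floer-theoretic bounds on $g_c$ appear in \cite{OSS, LivingstonUpsilon, DHST}. We determine exactly which values the three genera take on topologically slice knots.

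\begin{Theorem}\label{thm:triples}
For all integers $1\le a\le b\le c$, there is a knot $K$ with $\Delta_K(t)=1$ and
\[ g_4(K)=a,\qquad g_c(K)=b,\qquad g(K)=c. \]
\end{Theorem}

\noindent Knots with $\Delta_K=1$ are topologically slice \cite{FQ}. Since $g_4=0$ forces $g_c=0$, the theorem covers every triple that a non-slice knot can have.

A stronger way to ask for $g_4=1$ is to ask for $u=1$. Hom's knots are far from satisfying this: Dai, Hom, Stoffregen and Truong \cite{DHST} showed that the least unknotting number in their concordance classes tends to infinity. Nevertheless, the unknotting number places no further restriction on the concordance genus.

\begin{Theorem}\label{thm:unknotting}
For all integers $1\le a\le b$, there are infinitely many pairwise non-concordant topologically slice knots $K$ with
\[ u(K)=g_4(K)=a \qquad\text{and}\qquad g_c(K)=g(K)=b. \]
In particular, topologically slice knots with unknotting number one have arbitrarily large concordance genus.
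\end{Theorem}

Both theorems come from joining $p$ parallel copies of a Whitehead double by $p-1$ bands. For Theorem \ref{thm:triples}, we twist the bands of the cable $D_{p,-1}$ together. This brings the $4$-ball genus down to one and preserves a steep segment of $\Ups$. For Theorem \ref{thm:unknotting}, we place the bands so that one crossing change unknots the result. We then show that its Alexander polynomial divides that of every concordant knot.

The use of correction terms to force a nontrivial Alexander polynomial goes back to Hedden, Livingston and Ruberman \cite{HLR}. Cha \cite{Cha}, building on \cite{ChaKim}, forced prescribed linear factors by combining $L^2$-signatures with the correction terms of infinitely many branched covers. We follow these papers in using infinitely many covers. Our argument needs no $L^2$-signatures. It rests on an estimate for the average of the correction terms over an arbitrary invariant subgroup.

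The knots in Theorem \ref{thm:unknotting} have nontrivial Alexander polynomial, and the proof depends on this. We do not know whether $g_c$ is unbounded on knots that satisfy both $\Delta_K=1$ and $u(K)=1$.

\vspace{.4cm}
\noindent\textbf{Organization.} Section \ref{sec:bounds} collects the lower bounds we need. Theorem \ref{thm:triples} is proved in Section \ref{sec:Kp}, and Theorem \ref{thm:unknotting} in Section \ref{sec:W}.

Everything is smooth unless we say otherwise, and Floer homology has coefficients in $\F=\Z/2\Z$. The inverse of $K$ in the concordance group is $-K$, and $rK$ is the sum of $r$ copies of $K$. Alexander polynomials are symmetric with $\Delta_K(1)=1$. Surgery with coefficient $-1$ on an unknot gives a right-handed full twist to the strands it encircles, and $+1$ surgery gives a left-handed one.

\section{Lower bounds for the concordance genus}\label{sec:bounds}

The invariant $\Ups_K\colon[0,2]\to\R$ of Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS} is a continuous piecewise linear function. It is a concordance invariant, it is additive, and it vanishes at $0$ and $2$. We use the following facts.
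\begin{enumerate}
\item[(U1)] $\Ups_K(t)=-\tau(K)t$ for small $t$, and $|\Ups_K(t)|\le t\,g_4(K)$ for $t\in[0,1]$ \cite{OSS}.
\item[(U2)] Each linear piece of $\Ups_K$ has the form $jt-2i$, with $i,j\in\Z$ and $|j|\le g_c(K)$ \cite{OSS, LivingstonUpsilon}.
\item[(U3)] If $K'$ is obtained from $K$ by a right-handed full twist along an unknot having linking number zero with $K$, then $\Ups_{K'}\ge\Ups_K$. This is Zemke's inequality \cite{Zemke} for a null-homologous annulus in a negative definite cobordism. It generalizes the change of a positive crossing to a negative one.
\item[(U4)] $\Ups_{K_{p,q}}(t)\ge\Ups_K(pt)-\frac12(p-1)(q+1)t$ for $0\le t\le 2/p$ \cite[Theorem 1.3]{Chen}.
\end{enumerate}
We also recall that $\tau(D)=g(D)=1$ \cite{HeddenWhitehead}, and that $\Ups_D(t)=-t$ on $[0,1]$; see \cite[Section 4.2]{Chen}.

\begin{lemma}\label{lem:slope}
Let $p\ge2$, and suppose that $\tau(K)=1$ and $\Ups_K(2/p)\ge0$. Then for every $r\ge0$,
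\[ g_c(K\#-rD)\ge p+r \qquad\text{and}\qquad g_4(K\#-rD)\ge r. \]
\end{lemma}

\begin{proof}
Let $t_0$ be the largest $t\in[0,2/p]$ with $\Ups_K(t)\le -t$. Then $0<t_0<2/p$ and $\Ups_K(t_0)=-t_0$. Just to the right of $t_0$ we have $\Ups_K(t)=jt-2i$ with $j>-1$, and $(j+1)t_0=2i$. Hence $i\ge1$ and $j+1\ge2/t_0>p$. The function $\Ups_{K\#-rD}$ has slope $j+r\ge p+r$ there, so (U2) gives the first bound. The second follows from (U1) at $t=2/p$.
\end{proof}

The next lemma concerns the concordance invariant $\varepsilon$ of \cite{HomCables}. Its proof is of the same kind as the arguments about arrow lengths in \cite[Section 6]{HomSmooth} and \cite{Hom}.

\begin{lemma}\label{lem:epsilon}
If $\varepsilon(K)=1$, then $g_4(K)\ge1-\tau(K)$ and $g_c(K)\ge2-\tau(K)$.
\end{lemma}

\begin{proof}
Write $\tau=\tau(K)$. The hypothesis means that $\nu(-K)=1-\tau$, and $\nu\le g_4$ \cite{HomWu}. This gives the first bound. For the second, it is enough to bound $g=g(K)$.

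Take a reduced model of the knot Floer complex over $\F[U,V]$. Its generators have Alexander gradings in $[-g,g]$. Modulo $UV$, it has a standard complex as a direct summand \cite[Corollary 6.2]{DHST}. Since $\varepsilon(K)=1$, there is therefore a basis containing elements $x_0,x_1,x_2$ with these properties:
\begin{itemize}
\item $x_0$ has Alexander grading $\tau$ and meets no vertical arrow;
\item there is a horizontal arrow of some length $a_1\ge1$ from $x_1$ to $x_0$;
\item there is a vertical arrow between $x_1$ and $x_2$, and $x_2$ meets no other vertical arrow.
\end{itemize}
Suppose that $g\le1-\tau$. The grading of $x_1$ is $\tau-a_1$, so $a_1=1$ and $x_1$ has grading $-g$. The vertical arrow must then point from $x_2$ to $x_1$; let $\ell$ be its length. A path of two arrows from $x_2$ to $x_0$ with total weight $UV^\ell$ contains a vertical arrow, which can only be the first one. So there is exactly one such path, contradicting $\partial^2x_2=0$.
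\end{proof}

We turn to the correction terms $d(Y,\s)$ of rational homology spheres \cite{OSd}. They are additive, and invariant under conjugation and under spin$^c$ rational homology cobordism. If $(Z,\s)$ is a negative definite cobordism from $Y_1$ to $Y_2$ with $b_1(Z)=0$, then
\begin{equation}\label{eq:definite}
d(Y_2,\s)-d(Y_1,\s)\ge\tfrac14\big(c_1(\s)^2+b_2(Z)\big).
\end{equation}
For $N\ge1$ and $k\in\Z$, let $[k]$ be the restriction to $S^3_N(K)$ of the spin$^c$ structure on the trace whose Chern class evaluates to $2k-N$ on a fixed generator. It depends only on $k$ modulo $N$, and $[-k]$ is conjugate to $[k]$. By Ni and Wu \cite{NiWu},
\begin{equation}\label{eq:NiWu}
d(S^3_N(K),[k])=\frac{(2k-N)^2-N}{4N}-2V_k(K)\qquad\text{for } 0\le k\le N/2 .
\end{equation}
By the definition of $V_k=V_k(K)$, the generator of $H_0(CFK^\infty(K))$ is represented by a cycle in filtration level $(V_k,V_k+k)$. The description of $\Ups$ in \cite{LivingstonUpsilon} then gives $\Ups_K(1)\ge-2V_k-k$. Consequently
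\begin{equation}\label{eq:surgerybound}
d(S^3_N(K),[k])\le\Ups_K(1)+\frac{k^2}{N}+\frac{N-1}{4}\qquad\text{for all }k\in\Z.
\end{equation}
Indeed, this follows from \eqref{eq:NiWu} when $0\le k\le N/2$. The general case follows by conjugation and by passing to the representative of least absolute value.

Let $\Sigma_q(K)$ be the $q$-fold cyclic branched cover of $K$, and let $t$ act on its homology as the generating deck transformation. The following is a variant of the metabolizer argument of \cite{HLR}.

\begin{proposition}\label{prop:annihilate}
Let $q$ be prime. Suppose that $Y=\Sigma_q(K)$ has first homology of odd order, and let $\s_0$ be its spin structure. Suppose that every nonzero $t$-invariant subgroup of $H^2(Y)$ contains an element $x$ with $d(Y,\s_0+x)\ne d(Y,\s_0)$. If $K'$ is concordant to $K$, then $\Delta_{K'}(t)$ annihilates $H_1(Y)$.
\end{proposition}

\begin{proof}
The branched cover $Z$ of a concordance is a rational homology cobordism from $Y$ to $Y'=\Sigma_q(K')$ \cite{CG}. The image $P$ of $H^2(Z)$ in $H^2(Y)\oplus H^2(Y')$ is $t$-invariant, and it is its own annihilator under the linking form of $\partial Z$. Put $M=\{x\mid(x,0)\in P\}$.

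Some spin$^c$ structure on $Z$ restricts to $\s_0$. To find one, start with any $\s$ and subtract $\frac12(|H^2(Y)|+1)\,c_1(\s)$; the result has vanishing Chern class on $Y$. Hence for $x\in M$, the structures $\s_0$ and $\s_0+x$ are both cobordant to the same structure on $Y'$, and they have equal correction terms. By hypothesis, $M=0$.

Now $M$ is the annihilator of the projection of $P$ to $H^2(Y)$, so this projection is onto. Since $\Delta_{K'}$ annihilates $H^2(Y')$, we have $\Delta_{K'}P\subset M\oplus0=0$. Thus $\Delta_{K'}$ annihilates $H^2(Y)\cong H_1(Y)$.
\end{proof}

Our examples have the following form. Let $K$ bound a genus one Seifert surface $F$, and let $F_1,\dots,F_p$ be parallel copies of $F$. A \emph{$p$-fusion} of $K$ is a knot that bounds the union of the $F_i$ with $p-1$ disjoint bands. The bands are required to respect orientations and to meet the $F_i$ only in their attaching arcs. The cables $K_{p,\pm1}$ are $p$-fusions.

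\begin{lemma}\label{lem:fusion}
Let $K'$ be a $p$-fusion of $K$. Then $g(K')\le p$ and $\Delta_{K'}(t)=\Delta_K(t^p)$. If $K$ is smoothly or topologically slice, then so is $K'$. If $\tau(K)=1$, then $\tau(K')\ge1$.
\end{lemma}

\begin{proof}
The bands join the $F_i$ in a tree. So the resulting surface has genus $p$, and its Seifert form does not depend on the bands. In particular, $\Delta_{K'}=\Delta_{K_{p,1}}$. If $K$ bounds a smooth or locally flat disk, then $p$ parallel copies of it, together with the bands, form such a disk for $K'$. Finally, removing the bands of $K'$ and attaching those of $K_{p,1}$ gives a cobordism of genus $p-1$, while $\tau(K_{p,1})\ge p\,\tau(K)$ by \cite{HeddenCabling}.
\end{proof}

\section{The knots $K_p$}\label{sec:Kp}

Fix $p\ge2$. Let $A=S^1\times[-1,1]$ be a $0$-framed annulus whose core $\alpha$ is the right-handed trefoil, and write $s$ for the second coordinate. Attach a band $H$ so that $G=A\cup H$ is the plumbing of $A$ with an unknotted, untwisted annulus. Inside $H$, choose two disjoint parallel bands $h$ and $h'$ running its full length. Put
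\[ F=A\cup h\qquad\text{and}\qquad F'=A\cup h'. \]
Both $\partial F$ and $\partial F'$ are unknots. Identify a neighborhood of $G$ with $G\times\R$.

Choose $\phi\colon F'\to[0,1]$ that equals $(1+s)/2$ on $A$ and increases from $0$ to $1$ along $h'$. For $1\le i\le p-1$, let $F'_i$ be the graph of $i+\phi$, and let $h'_i\subset F'_i$ be the part lying over $h'$. The band $h'_i$ joins the edge $s=-1$ of $A\times\{i\}$ to the edge $s=1$ of $A\times\{i+1\}$. Set
\[ S_0=\big(F\times\{1,\dots,p\}\big)\cup h'_1\cup\dots\cup h'_{p-1}. \]

Let $\rho$ be the operation of giving a left-handed full twist to everything that runs over $H$. Thus $\rho(\partial F)=D$. Let $\rho'$ be the operation of giving a right-handed full twist to everything that runs over $h'$. It takes place inside $G\times\R$ and does not move $F\times\R$.

The knot $\rho(\partial S_0)$ is one of the cables $D_{p,\pm1}$. To see this, note that $h'$ is parallel to an edge of $h$. So each $h'_i$ can be shrunk to a short arch in a tubular neighborhood of $D$. One edge of the arch carries the $i$th parallel strand to the $(i+1)$st. The other edge carries the $(i+1)$st strand to the $i$th, passing closer to the surface. The band therefore inserts a single crossing, whose sign is independent of $i$. Reversing the coordinate $s$ has the effect of reflecting the $\R$-coordinate, which changes this sign. We fix the direction of $s$ so that
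\[ \rho(\partial S_0)=D_{p,-1}, \]
and we define
\[ S=\rho\rho'(S_0),\qquad K_p=\partial S. \]

\begin{lemma}\label{lem:KpUpsilon}
We have $\Delta_{K_p}=1$, $g(K_p)\le p$, $\tau(K_p)\ge1$ and $\Ups_{K_p}(2/p)\ge0$.
\end{lemma}

\begin{proof}
The knot $K_p$ is a $p$-fusion of $D$, so Lemma \ref{lem:fusion} gives the first three claims. It is obtained from $D_{p,-1}$ by a right-handed full twist along an unknot that encircles the $p-1$ bands. This unknot has linking number zero with the cable. By (U3) and (U4),
\[ \Ups_{K_p}(2/p)\ge\Ups_{D_{p,-1}}(2/p)\ge\Ups_D(2)=0. \qedhere \]
\end{proof}

\begin{lemma}\label{lem:Kpgenus}
We have $g_4(K_p)\le1$ and $g_4(K_p\#-D)\le1$.
\end{lemma}

\begin{proof}
For $1\le i\le p-1$, let $c_i=\partial F'_i$. This curve consists of the two edges of $h'_i$, an arc of the edge $s=-1$ of $A\times\{i\}$, and an arc of the edge $s=1$ of $A\times\{i+1\}$. In particular, it lies on $S_0$. Let $c_0$ be the edge $s=1$ of $A\times\{1\}$. The curves $c_0,\dots,c_{p-1}$ are disjoint. If $\alpha_i$ is the class of $\alpha\times\{i\}$ in $H_1(S_0)$, then, up to sign,
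\[ [c_0]=\alpha_1\qquad\text{and}\qquad[c_i]=\alpha_i-\alpha_{i+1}. \]
These classes are linearly independent. The Seifert form of $S$ vanishes on their span, because $A$ is $0$-framed.

We now identify the link $c=c_0\cup\dots\cup c_{p-1}$ as it sits on $S$. It lies in $F'\times\R$, and there the twists $\rho$ and $\rho'$ cancel up to isotopy. So $\rho\rho'(c)$ is isotopic to $c$. Subtracting $\phi$ from the $\R$-coordinate shows that $c$ is isotopic to
\[ \big(\alpha\times\{0\}\big)\cup\big(\partial F'\times\{1,\dots,p-1\}\big). \]
This is the link $\alpha\cup\partial F'$, with $\partial F'$ replaced by $p-1$ parallel copies in the zero framing. The surface $F'$ is a plumbing with an untwisted unknotted annulus, so it compresses on one side to a disk. That disk misses the push-off of $\alpha$ to the other side. Hence $c$ is the split union of the trefoil $c_0$ and the unlink $c_1\cup\dots\cup c_{p-1}$.

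Push the curves into the interior of $S$, and surger $S$ in $B^4$ along disjoint disks bounded by $c_1,\dots,c_{p-1}$. The result is a connected surface of genus $p-(p-1)=1$ with boundary $K_p$.

For the second claim, form the boundary connected sum of $S$ with the mirror image of $\rho(F)$, at a point of $c_0\cap\partial S$ and the corresponding point of the mirror. This is a Seifert surface of genus $p+1$ for $K_p\#-D$. On it, $c_0$ and its mirror image join to form a $0$-framed square knot, split from the unlink $c_1\cup\dots\cup c_{p-1}$. These $p$ curves are homologically independent and form a slice link. Surgery along them again leaves genus one.
\end{proof}

The two lemmas give $\tau(K_p)=g_4(K_p)=1$, and then Lemma \ref{lem:slope} gives $g_c(K_p)=g(K_p)=p$. It remains to reach the other triples.

\begin{proof}[Proof of Theorem \ref{thm:triples}]
The untwisted Whitehead double of the square knot is slice, has genus one, and has trivial Alexander polynomial. Adding $c-b$ copies of it reduces the theorem to the case $c=b$.

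If $b=a$, take $aD$, for which $\tau=g=a$.

If $b\ge a+2$, take $K=K_{b-a}\#-aD$. Then $\Delta_K=1$ and $g(K)\le b$. Lemma \ref{lem:slope} gives $g_c(K)\ge b$ and $g_4(K)\ge a$. By Lemma \ref{lem:Kpgenus},
\[ g_4(K)\le g_4(K_{b-a}\#-D)+(a-1)\,g_4(D)\le a. \]

If $b=a+1$, take $K=Q(-aD)$, where $Q$ is the Mazur pattern. This pattern has winding number one and genus one, it is unknotted in $S^3$, and one crossing change turns it into the core of the solid torus. So $\Delta_K=1$ and $g(K)\le a+1$. Levine \cite[Theorem 1.4]{Levine} proved that $\varepsilon(J)=-1$ implies $\tau(Q(J))=\tau(J)+1$ and $\varepsilon(Q(J))=1$. Now $\tau(-aD)=-g(-aD)$, so $\varepsilon(-aD)=-1$ \cite{HomCables}. Thus $\tau(K)=1-a$ and $\varepsilon(K)=1$, and Lemma \ref{lem:epsilon} gives $g_4(K)\ge a$ and $g_c(K)\ge a+1$.

The crossing change from $K$ to $-aD$ lowers $\tau$, so it changes a positive crossing. The knot $-aD$ is unknotted by changing $a$ negative crossings. Hence $K$ bounds an immersed disk with one double point of one sign and $a$ double points of the other. A single tube removes two double points of opposite signs, and resolving each of the remaining $a-1$ adds one to the genus. Therefore $g_4(K)\le a$.
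\end{proof}

\section{The knots $W_{m,p}$}\label{sec:W}

Fix a prime $m\ge5$ and an integer $p\ge1$. Put
\[ n=m(m+1),\qquad J=T_{m,m+1}\,\#\,\tfrac n2D,\qquad v=\frac{m^2-1}{8}. \]
Since $m$ is odd, the formulas for torus knots in \cite{BL} and \cite{OSS} give $V_0(T_{m,m+1})=v$ and $\Ups_{T_{m,m+1}}(1)=-2v$. We have $V_{k+l}(K\#K')\le V_k(K)+V_l(K')$ \cite{BCG}, and $V_l(K')=0$ for $l\ge g(K')$. It follows that
\begin{equation}\label{eq:J}
\tau(J)=m^2,\qquad \Ups_J(1)=-2v-\frac n2,\qquad V_{n/2}(J)\le v.
\end{equation}

Now let $A$ be an $n$-framed annulus with core $J$. Give its neighborhood $A\times\R$ coordinates $(\theta,s,z)$, with $\theta\in\R/2\pi\Z$ and $s\in[-1,1]$. Let $R\subset A$ be the disk $1\le\theta\le2\pi-1$, and let $R_i=R\times\{i\}$ for $1\le i\le p$. Join $R_i$ to $R_{i+1}$ by the ramp
\[ \Big\{\big(\theta,\,s,\,i+\tfrac{\theta+1}{2}\big)\ \Big|\ |\theta|\le1,\ |s|\le1\Big\}. \]
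The disks $R_i$ and the $p-1$ ramps form an embedded spiral strip. Its boundary is an unknot $O$. Let $\eta$ be the boundary of the rectangle
\[ E=\{|\theta|\le2,\ s=0,\ 0\le z\le p+1\}. \]
We define $W_{m,p}$ to be the image of $O$ under $+1$ surgery on $\eta$. The knot $W_{m,1}$ is the $n$-twisted positive Whitehead double of $J$.

\begin{lemma}\label{lem:W}
The knot $W=W_{m,p}$ is topologically slice, $u(W)=\tau(W)=1$ and $g(W)=p$. Moreover,
\[ \Delta_W(t)=1+n(2-t^p-t^{-p})=f(t)f(t^{-1}),\qquad\text{where } f(t)=(m+1)t^p-m. \]
\end{lemma}

\begin{proof}
The rectangle $E$ meets $O$ in just two points, one at each end of the spiral, and with opposite signs. So surgery on $\eta$ is a crossing change, and $u(W)\le1$.

The curve $\eta$ misses the ramps and pierces each $R_i$ twice. Tube $R_i$ along the arc of $\eta$ below it, with the tubes nested. This gives $p$ parallel genus one surfaces in the complement of $\eta$, joined by the ramps. Hence $W$ is a $p$-fusion of $W_{m,1}$.

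The double $W_{m,1}$ has Alexander polynomial $1+n(2-t-t^{-1})$. Since $n<2\tau(J)$, it has $\tau=1$ by \cite{HeddenWhitehead}. It is also topologically slice, by an observation usually attributed to Casson. Take a neighborhood of the curves $\mu$ and $\lambda-\mu$ on the standard torus in $S^3$; they have framings $0$ and $-1$. Tying $J$ and $n$ twists into the band around $\mu$ gives the usual Seifert surface of $W_{m,1}$. Before the tying, the curve $\mu+(m+1)(\lambda-\mu)$ is the torus knot $T_{m+1,-m}$ with framing $-n$, and it passes once over that band. So it becomes a $0$-framed non-separating curve of knot type $J\#-T_{m,m+1}$. This knot is topologically slice, and surgery along it gives a locally flat disk for $W_{m,1}$.

All the claims now follow from Lemma \ref{lem:fusion}, together with $\tau\le u$ and the bound on the genus from the degree of $\Delta_W$.
\end{proof}

Let $q$ be an odd prime that does not divide $p$, and let $Y=\Sigma_q(W)$. The element $\sigma=t^p$ generates the deck group. The cover of $S^3$ branched along $O$ is $S^3$, and $Y$ is obtained from it by surgery on the lifts $\eta_j=\sigma^j\eta_0$ of $\eta$, for $j\in\Z/q$. The equivariant self-linking number of the framed curve $\eta$ is symmetric, equals $1$ at $t=1$, and presents the Alexander module of $W$. So it equals $\Delta_W$, and the linking matrix of the $\eta_j$ is
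\[ \Lambda=1+n(2-\sigma-\sigma^{-1}), \]
where $\sigma$ acts on $\Z^q$ by cyclic shift. The associated quadratic form
\[ \|w\|^2=\sum_jw_j^2+n\sum_j(w_{j+1}-w_j)^2 \]
is positive definite, and the diagonal entries of $\Lambda$ equal $N=2n+1$. Since $n$ is even, $H^2(Y)=\Z^q/\Lambda\Z^q$ has odd order. Let $\s_0$ be the spin structure of $Y$. We first bound its correction term from below.

\begin{lemma}\label{lem:lower}
We have $d(Y,\s_0)\ge-2vq$.
\end{lemma}

\begin{proof}
Let $W_0$ be the knot given by the same construction when $A$ is unknotted and untwisted. It is a $p$-fusion of the unknot, so it is slice and has trivial Alexander polynomial. Thus $Y_0=\Sigma_q(W_0)$ is a homology sphere with $d(Y_0)=0$.

Let $\gamma$ be a meridian of the solid torus containing $W_0$ in this construction. It has linking number zero with $W_0$. Let $\gamma'$ be a small meridian of $\gamma$ with $J$ tied in it. Surgery on $\gamma$ and $\gamma'$, with framings $0$ and $n$, turns $(S^3,W_0)$ into $(S^3,W)$. To see this, slide over $\gamma'$ the strands that pass through $\gamma$, and then cancel the two curves. If $\ell(t)$ is the equivariant self-linking number of $\gamma$, then $\ell(1)=0$ and $\Delta_W=1-n\ell$. Hence $\ell=-(2-t^p-t^{-p})$.

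It follows that $Y$ is obtained from $Y_0$ by surgery on $2q$ curves, with linking matrix
\[ \begin{pmatrix}-(2-\sigma-\sigma^{-1})&1\\1&n\end{pmatrix}. \]
This matrix is even, so the trace of the surgery is spin. Attach the handles along the lifts of $\gamma'$ first. The remaining $q$ handles form a spin cobordism from $Y_0\,\#\,\big(\#^qS^3_n(J)\big)$ to $Y$. Its rational intersection form is $-(2-\sigma-\sigma^{-1})-1/n$, which is negative definite. The spin structure restricts to $\s_0$ on $Y$ and to $[n/2]$ on each $S^3_n(J)$. By \eqref{eq:definite}, \eqref{eq:NiWu} and \eqref{eq:J},
\[ d(Y,\s_0)\ge q\Big(-\frac14-2V_{n/2}(J)\Big)+\frac q4\ge-2vq. \qedhere \]
\end{proof}

For the upper bound, we separate half of the curves $\eta_j$ from one another by a rational concordance. Let
\[ I=\{0,2,\dots,q-3\}\subset\Z/q, \]
and let $J'$ be the connected sum of $J$ and its reverse. The cobordism in the next proof is modeled on the one between the zero surgeries of a knot and of its $(p,1)$-cable \cite{CFHH}.

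\begin{lemma}\label{lem:ball}
There is a rational homology ball $B$ with boundary $S^3$ that has the following property. Let $X$ be obtained from $B$ by attaching $2$-handles along the framed curves $\eta_j$, so that $\partial X=Y$. Then $X$ contains disjoint copies of the trace of $N$-surgery on $J'$, one for each $j\in I$, and the $j$th copy represents the class of the $j$th handle in $H_2(X;\Q)$.
\end{lemma}

\begin{proof}
Let $T$ be $S^3\times[0,1]$ with a $0$-framed $2$-handle attached along the unknot $\partial R_1\times\{1\}$. For the attaching region, take a thin neighborhood of the annulus $\partial R\times[1,p]$; it misses $\eta$. The upper boundary of $T$ is $L\cong S^1\times S^2$. The knot $O\times\{0\}$ bounds a disk $\mathcal D\subset T$, made of $p-1$ saddles along the ramps and $p$ parallel copies of the core of the handle. This disk misses $\eta\times[0,1]$.

Let $C$ be the exterior of $\mathcal D$. Both $H_*(T,L)$ and $H_*(T,C)$ consist of a single $\Z$ in degree two. The map between them is multiplication by $p$, since the cocore of the handle meets $\mathcal D$ in $p$ points of the same sign. So $H_*(C,L)$ is $\Z/p$, in degree one. The group $H_1(C)$ is generated by a meridian of $\mathcal D$, so it is infinite cyclic, and the meridian of $\partial R_1$ represents $p$ times the generator.

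Let $(\widetilde C,\widetilde L)$ be the $q$-fold cyclic cover. Then $\widetilde L\cong S^1\times S^2$, because $q\nmid p$. The ring $\F_q[\Z/q]$ is local and $H_*(C,L;\F_q)=0$, so $H_*(\widetilde C,\widetilde L;\F_q)=0$. The same therefore holds with rational coefficients. Capping $\widetilde L$ with $S^1\times B^3$ gives a rational homology circle. Filling in the branch disk adds a $2$-handle along a rational generator of its first homology. The result is a rational homology ball $B$, which we orient so that its boundary is the cover of $S^3$ branched along $O$.

The lifts of $\eta\times[0,1]$ are disjoint annuli in $B$. They join the curves $\eta_j$ to the lifts of $\eta$ in $\widetilde L$, which we now describe. Cutting the exterior of $\partial R_1$ along $R_1$ gives a $3$-ball. It meets $\eta$ in two arcs, one with both ends on the top face of $R_1$ and one with both ends on the bottom face. Closing up either arc along its face gives the knot $J$. The cover of the exterior is a cyclic union of $q$ copies $B_j=\sigma^jB_0$ of this ball. With suitable indexing, the $j$th lift of $\eta$ lies in the interior of the ball $B_j\cup B_{j+1}$, and it has the knot type $J'$ there. For $j\in I$, these balls have disjoint interiors.

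For each $j\in I$, thicken the interior of $B_j\cup B_{j+1}$ into $S^1\times B^3$ to get a $4$-ball. Add to it a neighborhood of the $j$th annulus and of the core of the $j$th handle. This gives disjoint traces of surgeries on $J'$. Since $H_2(B;\Q)=0$, they represent the stated classes, and so their framings equal $N$.
\end{proof}

\begin{lemma}\label{lem:upper}
Every nonzero $t$-invariant subgroup $M\subset H^2(Y)$ contains an element $x$ with
\[ d(Y,\s_0+x)\le-2vq-\frac{n-14}{16}\,q+2v+\frac{2n-1}{8}. \]
\end{lemma}

\begin{proof}
Fix a spin$^c$ structure on $B$. A vector $\kappa\in\Z^q$ with odd entries determines an extension to $X$ whose Chern class evaluates to $\kappa_j$ on the $j$th handle. Let $\s_\kappa$ be its restriction to $Y$. Every spin$^c$ structure on $Y$ has this form, and $\s_{\kappa+2x}=\s_\kappa+x$.

Remove from $X$ a boundary connected sum of the traces in Lemma \ref{lem:ball}. What remains is a positive definite cobordism from $\#_IS^3_N(J')$ to $Y$, with $b_1=0$ and $b_2=q-|I|$. Write $\kappa_j=2k_j-N$. Reversing the orientation of the cobordism and applying \eqref{eq:definite}, we get
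\[ d(Y,\s_\kappa)\le\sum_{j\in I}d(S^3_N(J'),[k_j])+\frac14\Big(\kappa^T\Lambda^{-1}\kappa-\sum_{j\in I}\frac{\kappa_j^2}{N}-q+|I|\Big). \]
By \eqref{eq:surgerybound}, the right-hand side is at most
\[ \frac{\kappa^T\Lambda^{-1}\kappa-q}{4}+\sum_{j\in I}\big(2\Ups_J(1)+k_j\big). \]
Let $e\in\Z^q$ be the indicator vector of $I$. No two elements of $I$ are adjacent, so $e^T\Lambda e=N|I|$. Completing the square gives
\begin{equation}\label{eq:square}
d(Y,\s_\kappa)\le\|w\|^2-\frac q4+|I|\Big(2\Ups_J(1)+\frac N4\Big),\qquad\text{where } w=\frac{\Lambda^{-1}\kappa+e}{2}.
\end{equation}

Replacing $\kappa$ by $\kappa-2\Lambda y$, with $y\in\Z^q$, does not change $\s_\kappa$ and replaces $w$ by $w-y$. Take $y_j=\lfloor w_j+\xi\rfloor$, where $\xi$ is uniformly distributed in $[0,1)$. Then $|w_j-y_j|<1$. Let $\delta_j$ be the fractional part of $w_{j+1}-w_j$. The difference $(w-y)_{j+1}-(w-y)_j$ equals $\delta_j$ with probability $1-\delta_j$, and it equals $\delta_j-1$ with probability $\delta_j$. Its mean square is $\delta_j(1-\delta_j)$. So for some $y$,
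\begin{equation}\label{eq:round}
\|w-y\|^2\le q+n\sum_j\delta_j(1-\delta_j).
\end{equation}

We now average over $M$. Passing from $\s_0$ to $\s_0+x$ adds $\Lambda^{-1}x$ to $w$. Modulo $1$, it changes $\delta_j$ by the value of the homomorphism
\[ \chi_j\colon H^2(Y)\to\Q/\Z,\qquad\chi_j(x)=(\Lambda^{-1}x)_{j+1}-(\Lambda^{-1}x)_j. \]
Suppose that $\chi_j(x)=0$ for all $j$. Then $z=\Lambda^{-1}x$ has integral differences. So $z=x-n(2-\sigma-\sigma^{-1})z$ is integral, and $x=0$ in $H^2(Y)$. Since $M$ is nonzero and the deck group permutes the $\chi_j$ transitively, every $\chi_j$ is nonzero on $M$.

Thus, as $x$ ranges over $M$, each $\delta_j$ is uniformly distributed over a coset of $\frac1r\Z/\Z$ for some $r\ge2$. Write that coset as $\{(\beta+i)/r\mid 0\le i<r\}$, with $0\le\beta<1$. The mean of $\delta(1-\delta)$ over it is
\[ \frac16-\frac{\beta^2-\beta+\frac16}{r^2}\ \le\ \frac16+\frac1{12r^2}\ \le\ \frac3{16}. \]
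So for some $x\in M$, the right-hand side of \eqref{eq:round} is at most $q+3nq/16$. We substitute this in \eqref{eq:square}, using $|I|=(q-1)/2$ and \eqref{eq:J}:
\[ d(Y,\s_0+x)\le\frac{3q}4+\frac{3nq}{16}+(q-1)\Big(-2v-\frac n4+\frac18\Big). \]
This is the stated bound.
\end{proof}

\begin{proposition}\label{prop:divides}
If $K'$ is concordant to $W_{m,p}$, then $f(t)=(m+1)t^p-m$ divides $\Delta_{K'}(t)$.
\end{proposition}

\begin{proof}
We have $n\ge30>14$. So for every sufficiently large prime $q$, Lemmas \ref{lem:lower} and \ref{lem:upper} show that each nonzero invariant subgroup of $H^2(Y)$ contains an $x$ with $d(Y,\s_0+x)<d(Y,\s_0)$. By Proposition \ref{prop:annihilate}, $\Delta_{K'}$ annihilates $H_1(Y)\cong\Z[t]/(t^q-1,\Delta_W)$. It therefore annihilates the quotient
\[ \Z[t]/(t^q-1,f)\ \cong\ \Z[\sigma]/\big(\sigma^q-1,\,(m+1)\sigma-m\big)\ \cong\ \Z/\big((m+1)^q-m^q\big). \]
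The polynomial $f$ is irreducible, by Eisenstein's criterion at the prime $m$. If it did not divide $\Delta_{K'}$, then the ideal $(f,\Delta_{K'})$ would contain a nonzero integer. That integer would be divisible by $(m+1)^q-m^q$ for all large primes $q$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unknotting}]
Choose distinct primes $m_1,\dots,m_a\ge5$ and positive integers $p_1,\dots,p_a$ with sum $b$. Let
\[ K=W_{m_1,p_1}\#\cdots\#W_{m_a,p_a}. \]
By Lemma \ref{lem:W}, $K$ is topologically slice and has genus $b$. Also $a=\tau(K)\le g_4(K)\le u(K)\le a$.

Put $f_i(t)=(m_i+1)t^{p_i}-m_i$. The $2a$ polynomials $f_i(t^{\pm1})$ are irreducible and pairwise non-associate, and their product is $\Delta_K$. Suppose that $K'$ is concordant to $K$. For each $i$, the sum of $K'$ with the inverses of all the summands other than $W_{m_i,p_i}$ is concordant to $W_{m_i,p_i}$. Proposition \ref{prop:divides} then shows that $f_i(t)$ divides $\Delta_{K'}$, and by symmetry so does $f_i(t^{-1})$. Hence $\Delta_K$ divides $\Delta_{K'}$.

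Since $\Delta_K$ has breadth $2b$, we get $g(K')\ge b$, and so $g_c(K)=b$. The same divisibility shows that different sets of primes give non-concordant knots.
\end{proof}

\end{document}
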